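\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\un}{\underline}

\title{Extreme clusters in coagulation-fragmentation processes and random
assemblies: Limiting laws from a recurrence.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Mathematics Subject Classification: Primary 60C05; secondary
05A16, 60K35.

\noindent Keywords and phrases: Coagulation-fragmentation process, Random
assemblies, Largest cluster, Smallest cluster, Regular variation.

\begin{abstract}
We give a short elementary proof of the theorem of Freiman and Granovsky on
the largest and the smallest clusters of a random partition of $n$ with
weights $a_j\sim j^{l-1}L(j)$, where $l>0$ and $L$ is slowly varying. Earlier
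proofs evaluate the partition function by a local limit theorem or by the
saddle-point method. Here it is never evaluated: three inequalities read off
from its recurrence suffice. They give the threshold $n^{1/(l+1)}$, and also a
law of large numbers for the largest cluster. The latter shows that one clause
of the original statement, at the critical exponent, is false, and supplies
its correction.
\end{abstract}

\section{Introduction: The objective and the method.}

Freiman and Granovsky \cite{FG} studied the equilibrium of a reversible
coagulation-fragmentation process whose weights $a_j$ vary regularly with
index $l-1>-1$. Their main theorem, \cite[Theorem 3]{FG}, says that
$n^{1/(l+1)}$ is the threshold for the largest cluster and gives the limiting
law of the smallest one. They deduce it from local limit theorems for two
families of truncated models. The simplest later proof known to us is that of
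Panagiotou and Ramzews \cite{PR}. It combines Hayman's saddle-point theorem
with inclusion-exclusion, and also finds the fluctuations of the largest
cluster.

Our objective is to prove the theorem from the recurrence
\[
 nc_n=\sum_j ja_jc_{n-j}
\]
for the partition function $c_n$. We need no Fourier or contour integral, no
asymptotic formula for $c_n$, and no inclusion-exclusion. The idea is that
$c_me^{-sm}$ obeys a maximum principle when $\sum_j ja_je^{-sj}$ is somewhat
below $n$, and a minimum principle when this sum exceeds $n$. Each principle
bounds one tail of the largest cluster. For the smallest cluster we subtract
the recurrence from a shifted copy of itself.

Section 2 fixes the notation and recalls the textbook facts that we use.
Section 3 contains the whole proof of the main theorem, together with the
correction at the critical exponent. Section 4 is a supplement, on which
nothing else depends: it gives a short proof of the local limit theorem and
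of the coefficient formulae of \cite{FG}. Section 5 lists applications and
discusses earlier work.

\section{Mathematical setting and preliminaries.}

Fix $l>0$, a slowly varying function $L$, and numbers $a_j\ge0$ with
\begin{equation}\label{a}
 a_j\sim j^{l-1}L(j),\qquad j\to\infty .
\end{equation}
Put $b_j=ja_j$ for $j\ge1$, and $b_0=0$. The letters $C$ and $h$ denote
positive constants, which may change from line to line.

\medskip\noindent{\bf The model.}
Define $c_m$, $\un c_m^{(r)}$ and $\bar c_m^{(r)}$ as the coefficients of
$z^m$ in
\[
 \exp\Big(\sum_{j\ge1}a_jz^j\Big),\qquad
 \exp\Big(\sum_{j\le r}a_jz^j\Big),\qquad
 \exp\Big(\sum_{j\ge r}a_jz^j\Big)
\]
respectively. They vanish for $m<0$, and $c_n\ge a_n>0$ for large $n$. The
random partition of $n$ has $K_j$ clusters of size $j$, where
\begin{equation}\label{mu}
 \Pr(K_1=k_1,\dots,K_n=k_n)=\frac1{c_n}\prod_{j=1}^n\frac{a_j^{k_j}}{k_j!},
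 \qquad \sum_j jk_j=n .
\end{equation}
Let $\bar q_n$ and $\un q_n$ be the sizes of its largest and smallest
clusters. The problem posed in \cite{FG} is to find the limits of
\[
 \un d_n^{(r)}:=\frac{\un c_n^{(r)}}{c_n}=\Pr(\bar q_n\le r),\qquad
 \bar d_n^{(r)}:=\frac{\bar c_n^{(r)}}{c_n}=\Pr(\un q_n\ge r).
\]

We use two identities. Differentiating the generating function gives
$mc_m=\sum_{j\ge1}b_jc_{m-j}$. With $m=n-i$ this reads
\begin{equation}\label{rec}
 (n-i)c_{n-i}=\sum_{j>i}b_{j-i}\,c_{n-j},\qquad i\ge0 .
\end{equation}
Next, write $(x)_m=x(x-1)\cdots(x-m+1)$. Replacing $k_j$ by $k_j+m_j$ in
\eqref{mu} gives
\begin{equation}\label{mom}
 E\prod_{j\le r}(K_j)_{m_j}
 =\frac{c_{n-\sum jm_j}}{c_n}\prod_{j\le r}a_j^{m_j};
 \qquad\text{in particular,}\quad EK_j=\frac{a_jc_{n-j}}{c_n}.
\end{equation}

\medskip\noindent{\bf Regular variation.}
We quote three standard facts
\cite[Theorem 1.2.1, Proposition 1.3.6, Theorem 1.5.6]{BGT}.
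As $x\to\infty$, $L(tx)/L(x)\to1$ uniformly for $t$ in compact subsets of
$(0,\infty)$, and $L(x)=x^{o(1)}$. For each $\delta>0$ and all large $x,y$ we
have Potter's bound $L(y)/L(x)\le2\max\{(y/x)^\delta,(x/y)^\delta\}$.
Therefore $b_j=j^{l+o(1)}\to\infty$, and
\begin{align}
 b_i/b_j&\sim(i/j)^l
 &&\text{as $j\to\infty$ with $i/j$ bounded away from $0$ and $\infty$},
 \label{R1}\\
 b_i/b_j&\le C(1+i/j)^{2l}
 &&\text{for all $i\ge1$ and all large $j$}.\label{R2}
\end{align}

Put $M_k(s)=\sum_{j\le k}b_je^{-sj}$ and $M=M_\infty$. The usual Abelian
estimate is
\begin{equation}\label{abel}
 M_k(s)\sim\Gamma(l+1)\,s^{-l-1}L(1/s)
 \qquad\text{as } s\downarrow0,\ sk\to\infty
 \quad(k=\infty\text{ allowed}).
\end{equation}
Indeed,
\[
 \frac{sM_k(s)}{b_{\lceil1/s\rceil}}
 =\int_0^{sk}\frac{b_{\lceil t/s\rceil}}{b_{\lceil1/s\rceil}}\,
 e^{-s\lceil t/s\rceil}\,dt\longrightarrow\int_0^\infty t^le^{-t}\,dt
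\]
by \eqref{R1}, \eqref{R2} and dominated convergence.

Let $\sigma=\sigma_n>0$ be the unique solution of $M(\sigma)=n$. Then
$\sigma\to0$, and \eqref{abel} gives
\begin{equation}\label{sig}
 \sigma=n^{-\frac1{l+1}+o(1)},\qquad
 M_k(t\sigma)\sim t^{-l-1}n\quad\text{if $t>0$ is fixed and }\sigma k\to\infty .
\end{equation}

\section{Three lemmas and the limiting laws.}

The first lemma compares the partitions that have no cluster larger than $r$
with those that have exactly one.

\begin{lemma}\label{low}
There is a constant $C$ such that, for all large $r$, all $n$ and all $s\ge0$
with $M_r(s)<n-r$,
\[
 \Pr(\bar q_n\le r)\le\frac{Cr\,e^{sr}}{n-r-M_r(s)} .
\]
\end{lemma}

\begin{proof}
Write $u_m=\un c_m^{(r)}$, so that $mu_m=\sum_{j\le r}b_ju_{m-j}$. Put
\[
 T=\sum_{r<j\le2r}u_{n-j},\qquad b^*=\max_{j\le r}b_j .
\]
By \eqref{R2}, $b^*\le Cra_j$ for $r<j\le2r$. The partitions with exactly one
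cluster larger than $r$ contribute $\sum_{j>r}a_ju_{n-j}$ to $c_n$. Hence
$b^*T\le Crc_n$.

Let $A=\max_{0\le i\le r}u_{n-r+i}\,e^{-si}$, and let $i$ attain the maximum.
Apply the recurrence at $m=n-r+i$. For $j\le i$ we have
$u_{m-j}\le Ae^{s(i-j)}$. For $i<j\le r$ the numbers $u_{m-j}$ are distinct
terms of the sum $T$. Thus
\[
 (n-r)Ae^{si}\le mu_m\le Ae^{si}M_r(s)+b^*T .
\]
It follows that $A\,(n-r-M_r(s))\le b^*T\le Crc_n$. Since $u_n\le Ae^{sr}$,
the lemma is proved.
\end{proof}

The second lemma goes in the opposite direction. It shrinks a large cluster
and compares what remains with $c_n$.

\begin{lemma}\label{up}
Fix $0<\epsilon<1/2$ and put $k=\lfloor\epsilon r\rfloor$. There is a constant
$C$ such that, for all large $r$, all $n>r$ and all $s\ge0$ with
$M_k(s)\ge n$,
\[
 \Pr(\bar q_n>r)\le C\,\frac nr\,e^{-(1-2\epsilon)sr}.
\]
\end{lemma}

\begin{proof}
Put $v_m=c_me^{-sm}$. For $1\le m\le n$ the recurrence gives
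\[
 v_m=\frac1m\sum_{j\ge1}b_je^{-sj}v_{m-j}
 \ge\frac{M_k(s)}m\min_{1\le j\le k}v_{m-j}\ge\min_{1\le j\le k}v_{m-j}.
\]
So we can descend from $m=n$, in steps of length at most $k$, without
increasing $v_m$. Stop at the first point $m=n-i$ with $i>r-2k$. Then
\[
 (1-2\epsilon)r\le i\le r-k\qquad\text{and}\qquad c_{n-i}\le e^{-si}c_n .
\]
For $j>r$ we have $j-i\ge jk/r$, so $b_j\le Cb_{j-i}$ by \eqref{R2}. Now
\eqref{mom} and \eqref{rec} yield
\[
 \Pr(\bar q_n>r)\le\sum_{j>r}EK_j
 \le\frac{C}{rc_n}\sum_{j>r}b_{j-i}\,c_{n-j}
 \le\frac{C(n-i)c_{n-i}}{rc_n}\le C\,\frac nr\,e^{-si}.\qedhere
\]
\end{proof}

The third lemma is due to Bell and Burris \cite[Section 4]{BB}. We include a
proof.

\begin{lemma}\label{ratio}
$c_{n-1}/c_n\to1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We first show that $c_{n-i}=O(c_n)$ for each fixed $i\ge1$. Choose $J$ with
$b_j>0$ for all $j>J$. By \eqref{R1}, the ratio $b_{j-i}/b_j$ is bounded for
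$j>\max(i,J)$. So \eqref{rec} gives
\[
 (n-i)c_{n-i}\le C_i\,nc_n+\sum_{i<j\le J}b_{j-i}\,c_{n-j}.
\]
For $i\ge J$ the last sum is empty, and the claim follows. Downward induction
on $i$ gives it for $i<J$.

Given $\epsilon>0$, we have $|b_j-b_{j-1}|\le\epsilon b_j$ for all but finitely
many $j$. Subtracting the cases $i=0$ and $i=1$ of \eqref{rec}, we obtain
\[
 |nc_n-(n-1)c_{n-1}|\le\sum_{j\ge1}|b_j-b_{j-1}|\,c_{n-j}
 \le\epsilon nc_n+O(c_n).
\]
Divide by $nc_n$, let $n\to\infty$, and then let $\epsilon\to0$.
\end{proof}

The behavior at the critical exponent is governed by the function
\[
 D(x)=\frac{\Gamma(l+1)L(x)}{(l\log x)^{l+1}} .
\]

\begin{thm}[The largest and the smallest clusters]\label{main}
Assume \eqref{a}.

\noindent{\rm(i)} As $n\to\infty$,
\begin{equation}\label{lln}
 \frac{\sigma_n\bar q_n}{\log n}\longrightarrow\frac l{l+1}
 \qquad\text{in probability}.
\end{equation}
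For $r=\lfloor n^\beta\rfloor$, $0\le\beta\le1$,
\begin{equation}\label{thr}
 \lim_{n\to\infty}\un d_n^{(r)}=
 \begin{cases}
 0,&\text{if }\beta<\frac1{l+1},\ \text{ or if }\beta=\frac1{l+1}\text{ and }
     \limsup\limits_{x\to\infty}D(x)<1,\\[6pt]
 1,&\text{if }\beta>\frac1{l+1},\ \text{ or if }\beta=\frac1{l+1}\text{ and }
     \liminf\limits_{x\to\infty}D(x)>1.
 \end{cases}
\end{equation}

\noindent{\rm(ii)} For fixed $r$, the counts $K_1,\dots,K_r$ converge jointly in
distribution to independent Poisson variables with means $a_1,\dots,a_r$.
Moreover,
\begin{equation}\label{small}
 \lim_{n\to\infty}\bar d_n^{(r)}=
 \begin{cases}
 \exp\big(-\sum_{j<r}a_j\big),&\text{if $r\ge2$ is fixed},\\[2pt]
 0,&\text{if }r=r(n)\to\infty .
 \end{cases}
\end{equation}
\end{thm}

\begin{proof}
(i) Write $\kappa=l/(l+1)$. Fix $\theta>0$ and take
$r=\lfloor\theta\sigma^{-1}\log n\rfloor$. Then $e^{\sigma r}\sim n^\theta$,
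and $r/n=n^{-\kappa+o(1)}$ by \eqref{sig}.

If $\theta<\kappa$, choose $t>1$ with $t\theta<\kappa$. By \eqref{sig},
$n-r-M_r(t\sigma)\sim(1-t^{-l-1})n$. Lemma \ref{low} with $s=t\sigma$ gives
\[
 \Pr(\bar q_n\le r)\le n^{t\theta-\kappa+o(1)}\to0 .
\]
If $\theta>\kappa$, choose $0<t<1$ and $0<\epsilon<1/2$ with
$(1-2\epsilon)t\theta>\kappa$. By \eqref{sig},
$M_{\lfloor\epsilon r\rfloor}(t\sigma)\ge n$ for large $n$. Lemma \ref{up} with
$s=t\sigma$ gives
\[
 \Pr(\bar q_n>r)\le n^{\kappa-(1-2\epsilon)t\theta+o(1)}\to0 .
\]
This proves \eqref{lln}. Since $\sigma^{-1}\log n=n^{1/(l+1)+o(1)}$, it also
proves \eqref{thr} for $\beta\ne1/(l+1)$.

For $\beta=1/(l+1)$ put $x=n^\beta/(\kappa\log n)$. Then
$n\sim(lx\log x)^{l+1}$, so for fixed $t>0$ formula \eqref{abel} becomes
\[
 M(t/x)\sim t^{-l-1}D(x)\,n .
\]
If $\limsup D<1$, then for some $t<1$ and all large $n$ we have $M(t/x)<n$.
This means $\sigma<t/x$, that is, $n^\beta<t\kappa\,\sigma^{-1}\log n$. If
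$\liminf D>1$, the reverse inequalities hold for some $t>1$. In both cases
\eqref{thr} follows from \eqref{lln}.

(ii) By \eqref{mom} and Lemma \ref{ratio},
$E\prod_{j\le r}(K_j)_{m_j}\to\prod_{j\le r}a_j^{m_j}$ for all
$m_1,\dots,m_r\ge0$. Convergence of all joint factorial moments to those of
independent Poisson variables implies convergence in distribution to these
variables \cite[Theorem 6.10]{JLR}. Since
$\bar d_n^{(r)}=\Pr(K_1=\dots=K_{r-1}=0)$, we get the first line of
\eqref{small}. The second follows from it, because $\bar d_n^{(r)}$ is
nonincreasing in $r$ and $\sum_ja_j=\infty$.
\end{proof}

\begin{rem}[Comparison with the original statement]
Theorem 3 of \cite{FG} consists of \eqref{thr} and \eqref{small}, except that
the case $\beta=1/(l+1)$ is decided there by $d=\lim L(x)$, which is assumed
to exist. The limit is stated to be $0$ if $d<\infty$ and $1$ if $d=\infty$.

The first clause is contained in \eqref{thr}, since $d<\infty$ gives $D\to0$.
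The second clause is false. For $a_j=j^{l-1}\log(j+1)$ we have $d=\infty$ but
$D\to0$, so the limit is $0$. By \eqref{thr}, the change from $0$ to $1$ takes
place when $L(x)$ crosses $(l\log x)^{l+1}/\Gamma(l+1)$. Thus Theorem
\ref{main} contains every other clause of the original theorem, and corrects
this one. We make no claim when $\liminf D\le1\le\limsup D$; for that range
one should consult the Gumbel law of \cite{PR}.
\end{rem}

\section{Supplement: The local limit theorem and asymptotic formulae.}

On the way to their main theorem, Freiman and Granovsky obtain asymptotic
formulae for $\un c_n^{(r)}$ and $\bar c_n^{(r)}$
\cite[Theorem 2 and Corollary 2]{FG}. We did not need these, but they too have
a short proof. We keep the Fourier argument of \cite{FG}. The saving is that
the free parameter only has to be located up to small powers of $n$, which can
be done for all regimes at once. We do not rederive the explicit expansions of
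the parameters given in \cite{FG}.

Let $r=\lfloor n^\beta\rfloor$. Let $I$ be either $\{1,\dots,r\}$ with
$0<\beta\le1$, or $\{r,\dots,n\}$ with $0\le\beta<1$. For large $n$ there is a
unique real $s$ with $\sum_{j\in I}b_je^{-sj}=n$. Put
\[
 \lambda_j=a_je^{-sj},\qquad B^2=\sum_{j\in I}j^2\lambda_j,\qquad
 \rho=\sum_{j\in I}j^3\lambda_j,\qquad Y=\sum_{j\in I}jZ_j,
\]
where the $Z_j$ are independent Poisson variables with means $\lambda_j$.

\begin{thm}[Local limit theorem]\label{llt}
Assume \eqref{a}. Then $\Pr(Y=n)\sim(2\pi B^2)^{-1/2}$. Equivalently,
$\un c_n^{(r)}$ for the first choice of $I$, and $\bar c_n^{(r)}$ for the
second, is asymptotic to
\[
 (2\pi B^2)^{-1/2}\exp\Big(ns+\sum_{j\in I}\lambda_j\Big).
\]
\end{thm}

\begin{proof}
The two forms are equivalent because
$Ez^Y=\exp\big(\sum_{j\in I}\lambda_j(z^j-1)\big)$. Let $w$ be a point of $I$
nearest to $\nu=n^{1/(l+1)}$. Then $w=n^{\gamma+o(1)}$ for some $0<\gamma<1$.
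Put
\[
 \epsilon=\frac{\min(\gamma,1-\gamma)}{40},\qquad
 k=\lfloor wn^{-\epsilon}\rfloor,\qquad x=wn^\epsilon,\qquad W=wn^{2\epsilon}.
\]

\emph{Step 1: locating the mass.} We claim that
$Q:=\sum_{j\in I}b_je^{-j/k}=o(n)$. If $w\le\nu+1$, then
$Q\le M(1/k)=k^{l+1+o(1)}=o(n)$. Otherwise $w=\min I$, and
$Q\le n^{O(1)}\exp(-n^\epsilon)$. Hence $s<1/k$. Also
$e^{-sw}\le b_we^{-sw}\le n$, so $s\ge-(\log n)/w\ge-1/k$. Thus $|s|\le1/k$,
and
\[
 \sum_{j\in I,\ j\le2k}j\lambda_j\le e^4Q=o(n).
\]
If $\max I>W$, then $w\ge\nu-1$ and $I$ contains all the integers in $[x,2x]$.
The sum of $b_j$ over these integers is $x^{l+1+o(1)}>e^2n$, which forces
$s>1/x$. So in every case
\[
 \sum_{j\in I,\ j>W}j^3\lambda_j\le n^{O(1)}\exp(-n^\epsilon)=o(1),
 \qquad\text{and hence}\quad\rho\le2nW^2 .
\]
At least half of the sum $\sum_{j\in I}j\lambda_j=n$ therefore comes from
$2k<j\le W$. Some $p\in I$ in this range has $\lambda_p\ge n/(2W^2)$. Choose a
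block $H\subset I$ of $k$ consecutive integers containing $p$. By \eqref{R1}
and $|s|\le1/k$,
\begin{equation}\label{block}
 j>k\quad\text{and}\quad\lambda_j\ge hn/W^2\qquad\text{for all }j\in H .
\end{equation}

\emph{Step 2: a trigonometric inequality} (of the kind used in \cite{FP,FG}).
For $|t|\le\pi$,
\begin{equation}\label{trig}
 \sum_{j\in H}(1-\cos jt)\ge hk\min(1,k^2t^2).
\end{equation}
The left side is at least $k-F$, where $F=|\sum_{j\in H}e^{ijt}|$. If
$k|t|\ge2\pi$, then $F\le\pi/|t|\le k/2$. If $k|t|<2\pi$, then
\[
 2k(k-F)\ge k^2-F^2=\sum_{j,j'\in H}\big(1-\cos(j-j')t\big)\ge hk^4t^2 .
\]
In the last step we kept the pairs with $|j-j'|\le k/2$ and used
$1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$. This proves \eqref{trig}.

\emph{Step 3: inversion.} Put $N=n/w$, $t_0=N^{-2/5}/w$ and
$\Delta=nk^3t_0^2/W^2$. Then $kt_0\le1$, and
\[
 \Delta\sim N^{1/5}n^{-7\epsilon}\ge n^{\epsilon+o(1)},\qquad
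 \rho t_0^3\le2N^{-1/5}n^{4\epsilon}\to0 .
\]
We have $\Pr(Y=n)=\frac1{2\pi}\int_{-\pi}^\pi\varphi(t)\,dt$, where
\[
 \varphi(t)=\exp\Big(\sum_{j\in I}\lambda_j(e^{ijt}-1-ijt)\Big).
\]
For $t_0\le|t|\le\pi$, \eqref{block} and \eqref{trig} give
$|\varphi(t)|\le e^{-h\Delta}$. This is $o(1/B)$, since $B\le n$. For
$|t|\le t_0$, Taylor's formula gives
$\varphi(t)=\exp(-B^2t^2/2+O(\rho t_0^3))$. Finally,
$B^2t_0^2\ge h\Delta\to\infty$ by \eqref{block}. So the integral over
$|t|\le t_0$ is asymptotic to $\sqrt{2\pi}/B$.
\end{proof}

\section{Applications: Coagulation-fragmentation processes and assemblies.}

The measure \eqref{mu} is the equilibrium of a coagulation-fragmentation
process with mass action kinetics, in which the rates of the transitions
$(i,j)\to i+j$ and $i+j\to(i,j)$ have ratio $a_{i+j}/(a_ia_j)$ \cite{DGG}. It
is also the law of the component counts of a uniform labelled assembly with
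$j!\,a_j$ connected structures of size $j$, and of the cycle counts of a
random permutation with cycle weights $b_j$.

Replacing $a_j$ by $y^ja_j$, $y>0$, does not change \eqref{mu}. So Theorem
\ref{main} applies to all these models whenever some such rescaling satisfies
\eqref{a}. For example, if $a_j\sim j^{l-1}$, then \eqref{abel} and \eqref{lln}
show that the largest cluster has size
\[
 (1+o(1))\,\frac l{l+1}\Big(\frac n{\Gamma(l+1)}\Big)^{\frac1{l+1}}\log n
\]
with probability tending to $1$.

\medskip\noindent{\bf Historical remarks}

\smallskip\noindent
The threshold, the law of the smallest cluster and the asymptotic independence
of the small counts are results of \cite{FG}. Zeindler \cite{Z} found the
fluctuations of the longest cycles for $a_j\sim j^{l-1}$. Panagiotou and
Ramzews \cite{PR} proved a Gumbel law for $\bar q_n$ under \eqref{a}, and also
treated multisets. Both papers use the saddle-point method. Their limit laws
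are finer than \eqref{lln}, so \eqref{lln} is not new as a statement, and the
corrected critical case can also be derived from \cite{PR}.

The identities \eqref{rec} and \eqref{mom} are classical. They appear, with
the deduction of the Poisson limit from $c_{n-1}/c_n\to1$, in Ercolani and
Ueltschi \cite[Proposition 2.1 and Corollary 2.2]{EU}; see Granovsky \cite{G}
for a general criterion. Bell and Burris \cite{BB} proved the ratio limit by
elementary means, settling a conjecture of \cite{DGG}. Part (ii) of Theorem
\ref{main} thus follows a known route.

The contribution of this paper is the treatment of the largest cluster by
Lemmas \ref{low} and \ref{up}, which we have not found in the literature.
Their ingredients have familiar relatives. Comparing a solution of a
renewal-type equation with an exponential is the device behind Lundberg's
inequality in risk theory, and comparing the weights of two classes of
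configurations is the principle of combinatorial switching.

\end{document}
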